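\documentclass{elsart}

\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}
\numberwithin{thm}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\begin{frontmatter}

\title{Irrationality of Lucas and Fibonacci Series\\ of Orders Three and Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sum of the reciprocal cubes of the Lucas numbers is shown to be irrational.
Four Fibonacci series, of orders two through five, are shown to be linearly
independent over the rationals together with $1$. In particular,
$128\sum F_k^{-5}-75\sum F_k^{-1}$ is irrational. The proofs rest on the
behavior at roots of unity of a Hankel determinant with a $q$-hypergeometric
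weight.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\subsection{Overview}
Let $F_k$ and $L_k$ denote the Fibonacci and Lucas numbers. The arithmetic study
of their reciprocal sums starts from the following result~\cite{AJ}.

\begin{thm}[Andr\'e-Jeannin]
The number $\sum_{k\geqq1}1/F_k$ is irrational.
\end{thm}

The series $\sum 1/L_k$ yields to the same methods, and Bundschuh and
V\"a\"an\"anen \cite{BV} showed that $\sum 1/F_k$ lies outside $\Q(\sqrt5)$. For
even $s$, the sums $\sum F_k^{-s}$ and $\sum L_k^{-s}$ can be expressed through
quasimodular forms, and Duverney, Nishioka, Nishioka, and Shiokawa~\cite{DNNS}
deduced their transcendence from Nesterenko's theorem. That route is closed when
$s$ is odd, and I know of no published proof that one of these sums is irrational
for a specified odd $s\geqq3$. For the related odd $q$-zeta values,
Krattenthaler, Rivoal, and Zudilin~\cite{KRZ} and Jouhet and Mosaki~\cite{JM}
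obtained lists that must contain an irrational number, but could not say which
member it is.

In this paper I settle the case $s=3$ for the Lucas numbers, and reach $s=5$ for
certain combinations of Fibonacci series. For example, each of
\begin{gather}
 \sum_{k\geqq1}\frac1{L_k^3},\qquad \sum_{k\geqq1}\frac{(-1)^k}{L_k^3},\\
 128\sum_{k\geqq1}\frac1{F_k^5}-75\sum_{k\geqq1}\frac1{F_k}
\end{gather}
is irrational. I have not been able to prove that $\sum F_k^{-5}$ is irrational
by itself.

To state the results in general, fix a nonzero integer $P$. Let $\alpha,\beta$ be
the roots of $x^2-Px-1$, with $|\alpha|>1$, and put
\[
 \delta=\alpha-\beta,\qquad \Delta=\delta^2=P^2+4,\qquad
 U_k=\frac{\alpha^k-\beta^k}{\delta},\qquad V_k=\alpha^k+\beta^k .
\]
The choice $P=1$ gives $F_k$ and $L_k$, and $P=-1$ gives $(-1)^{k-1}F_k$ and
$(-1)^kL_k$.

\begin{thm}\label{five}
The numbers
\begin{gather*}
 1,\qquad \sum_{k\geqq1}\frac{V_k}{U_k^2},\qquad
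 \sum_{k\geqq1}\left(\frac{8(-1)^k}{U_k^3}+\frac{\Delta}{U_k}\right),\\
 \sum_{k\geqq1}\frac{(-1)^kV_k}{U_k^4},\qquad
 \sum_{k\geqq1}\left(\frac{128}{U_k^5}-\frac{3\Delta^2}{U_k}\right)
\end{gather*}
are linearly independent over $\Q$.
\end{thm}

\begin{thm}\label{three}
The numbers
\[
 1,\qquad \sum_{k\geqq1}\frac1{V_k},\qquad \sum_{k\geqq1}\frac{U_k}{V_k^2},\qquad
 \sum_{k\geqq1}\frac{(-1)^k}{V_k^3}
\]
are linearly independent over $\Q$.
\end{thm}

In \S\ref{background} I describe the earlier work on which the method rests and
formulate one theorem on Lambert series that contains both results. In
\S\ref{hankel} I define a Hankel determinant and show that it is nonzero and has
small norm. Its denominator is bounded in \S\ref{roots}. The proofs are completed
in \S\ref{list}, which ends with a list of examples, and \S\ref{conclusion}
explains the obstacle that remains at $s=5$.

\subsection{Background}\label{background}
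Hankel determinants were brought to the arithmetic of $q$-series by
B\'ezivin~\cite{Bez}. Krattenthaler, Rochev, V\"a\"an\"anen, and
Zudilin~\cite{KRVZ} exploited their cyclotomic factors, and Zudilin~\cite{Zud}
applied them to Lambert series with a simple pole. Two devices used below are
$q$-analogs of devices in the recent proof that $\zeta(5)$ is
irrational~(\cite{Fau},~\cite{z5}): a weight having simple poles and a block of
multiple zeros, and the estimation of a determinant one residue class at a time.
Nonvanishing will come from a functional equation, in the manner of Shidlovskii's
lemma. Fischler, Lai, Sprang, and Zudilin~\cite{FLSZ} also use a functional
equation to show that Hankel determinants do not vanish.

Write $(a;q)_m=\prod_{j=0}^{m-1}(1-aq^j)$ and $y_+=\max(y,0)$. Let
$K=\Q(\alpha)$, a real quadratic field, and denote its conjugation by a bar. The
units
\begin{equation}\label{zq}
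 z=1/\alpha,\qquad q=\beta/\alpha=-z^2
\end{equation}
satisfy $\bar z=z/q$ and $\bar q=1/q$.

Let $\sigma=\pm1$, and let $\gamma$ be a nonzero polynomial over $K$ of degree
less than $s$. The rational function $g$ with the expansions
\begin{equation}\label{gdef}
 g(x)=\sum_{m\geqq0}\gamma(m)(\sigma x)^m\quad(|x|<1),\qquad
 g(x)=-\sum_{m<0}\gamma(m)(\sigma x)^m\quad(|x|>1)
\end{equation}
vanishes at infinity and has exactly one pole, at $x=\sigma$, of order at most
$s$. Put
\[
 u_k=z^kg(q^k),\qquad S=\sum_{k\geqq1}u_k .
\]

\begin{thm}\label{main}
Suppose that every $u_k$, $k\geqq1$, is rational. Then $S$ is irrational in each
of the following cases:
\begin{itemize}
 \item[\textup{(A)}] $\sigma=1$, $s=5$, and $\gamma(-\frac12)=0$;
 \item[\textup{(B)}] $\sigma=-1$ and $s=3$.
\end{itemize}
\end{thm}

Until Theorem~\ref{main} is proved, we assume its hypotheses and suppose that $S$
is rational. After multiplying $\gamma$ by a positive integer, we may take
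$S\in\Z$ and take the coefficients of $\gamma$ in the ring of integers $\Z_K$.
Implied constants may depend on $P$ and $\gamma$.

\section{A Multiparameter Hankel Determinant}\label{hankel}
\subsection{Definition}
Since $|q|<|z|<1$, the bilateral series
\[
 \cK(x)=\sum_{k\in\Z}z^kg(q^k/x)
\]
defines a meromorphic function of $x\neq0$. Its poles lie at the points
$\sigma q^k$ and have order at most $s$, and $\cK(qx)=z\cK(x)$. For a rational
function $f$ with no pole on the circle $|x|=|\alpha|=|q|^{-1/2}$, put
\[
 \cL(f)=\frac1{2\pi i}\oint_{|x|=|\alpha|}f(x)\cK(x)\,\frac{dx}{x}.
\]
Insert \eqref{gdef} and sum over $k$ first. This gives
\begin{equation}\label{moments}
 \cL(x^m)=\frac{\sigma^m\gamma(m)}{1-zq^m}\qquad(m\in\Z).
\end{equation}
Multiplying by $q^{jm}$, summing over $m\geqq0$, and interchanging the two
summations again, we find
\begin{equation}\label{nodes}
 \lambda_j:=\cL\left(\frac1{1-q^jx}\right)=z^{-j}(S-u_1-\dots-u_{j-1})
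 \qquad(j\geqq1).
\end{equation}

\begin{defn}
For integers $N,Z,r\geqq0$ and $e$, let
\[
 W(x)=\frac{(q^{1-Z}x;q)_Z^5}{(qx;q)_N},\qquad
 H(r,e)=\det\left(\cL(x^{i+j-e}W)\right)_{0\leqq i,j<r}.
\]
\end{defn}

Thus $W$ has simple poles at $q^{-j}$ for $1\leqq j\leqq N$, and zeros of order
five at $q^k$ for $0\leqq k<Z$. The parameters will be the following multiples of
a large integer~$t$.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Case & $N$ & $Z$ & $n$ & $E$ & $\kappa$\\
\hline
(A) & $40t$ & $2t$ & $52t$ & $37t$ & $5t$\\
(B) & $40t$ & $0$  & $52t$ & $32t$ & $6t$\\
\hline
\end{tabular}
\end{center}

In both cases
\begin{equation}\label{balance}
 2E=2n+5Z-N .
\end{equation}

\subsection{Nonvanishing}
\begin{lem}\label{nonzero}
There is an $r$ with $n-10\leqq r\leqq n$ and $H(r,E)\neq0$.
\end{lem}

\begin{pf}
Let $r\leqq n$ be maximal with $H(r,E)\neq0$, where $H(0,E)=1$. We may assume that
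$r<n$. There is a monic polynomial $p$ of degree $r$ such that
\begin{equation}\label{orth}
 \cL(x^{i-E}Wp)=0
\end{equation}
for $0\leqq i<r$. Suppose that \eqref{orth} first fails at $i=l<n$. Consider the
form $\cL(x^{-E}WFG)$ on polynomials $F,G$ of degree at most $l$, in the basis
\[
 1,\ x,\ \dots,\ x^{r-1},\ p,\ xp,\ \dots,\ x^{l-r}p .
\]
Its matrix is block diagonal. The first block has determinant $H(r,E)$, and the
second is antitriangular with nonzero antidiagonal. So $H(l+1,E)\neq0$, against
the choice of $r$. Hence \eqref{orth} holds for $0\leqq i<n$.

Put $B(x)=x^{-E}(q^{1-Z}x;q)_Z^5\,p(x)$. Since $n\geqq N$, we obtain
\begin{equation}\label{orth2}
 \cL(x^iB)=0\quad(0\leqq i<n-N),\qquad
 \cL\left(\frac{B}{1-q^jx}\right)=0\quad(1\leqq j\leqq N).
\end{equation}
For $y\neq0$ with $|y|\neq|\alpha|$, let
\[
 \Psi(y)=\cL\left(\frac1{y-x}\right),\qquad
 R(y)=\cL\left(\frac{B(x)}{y-x}\right)=B(y)\Psi(y)-A(y),
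\]
where $A(y)=\cL\bigl((B(y)-B(x))/(y-x)\bigr)$ is a Laurent polynomial. The
function $R$ is bounded near $0$. By \eqref{orth2}, it is $O(y^{N-n-1})$ at
infinity and vanishes at $q^{-1},\dots,q^{-N}$. By \eqref{gdef} and
\eqref{moments},
\[
 \Psi(y)-\frac zq\Psi(y/q)=h(y):=y^{-1}g(1/y),
\]
both for $|y|>|\alpha|$ and for $0<|y|<1/|\alpha|$. In both regions, therefore,
the rational function
\[
 C(y)=B(y)B(y/q)h(y)-A(y)B(y/q)+\frac zqA(y/q)B(y)
\]
equals $R(y)B(y/q)-(z/q)R(y/q)B(y)$. It follows that $y^E(y-\sigma)^sC(y)$ is a
polynomial of degree at most $s+5Z+r+N-n-1$. It vanishes at $q^{-j}$ for
$1\leqq j<N$. By the definition of $C$, it also vanishes to order five at $q^k$
for $1\leqq k<Z$. If $C\neq0$, then
\[
 (N-1)+(5Z-5)\leqq s+5Z+r+N-n-1,
\]
and so $n-r\leqq s+5\leqq10$.

If $C=0$, the rational function $\rho=A/B$ satisfies
$\rho(y)-(z/q)\rho(y/q)=h(y)$. Since $h$ has a pole at $\sigma$, the function
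$\rho$ has a pole at some $\sigma q^k$. Let $k_1$ and $k_2$ be the least and
greatest such $k$. Then $h$ has poles at the distinct points $\sigma q^{k_1}$ and
$\sigma q^{k_2+1}$, which is false.\qed
\end{pf}

\subsection{Size}
\begin{lem}\label{size}
If $r=n+O(1)$ and $e=E+O(1)$, then
\[
 |H(r,e)|\leqq|q|^{2\Theta t^3+O(t^2)},
\]
where $\Theta=5235/4$ in case \textup{(A)} and $\Theta=1500$ in case
\textup{(B)}.
\end{lem}

\begin{pf}
For $0\leqq i<r$, put
\[
 k_i=\min\left(Z+\lfloor i/s\rfloor,\kappa\right),\qquad
 p_i(x)=x^{r-1-i}\prod_{l<i}(1-\sigma q^{-k_l}x).
\]
The passage from $x^{r-1},\dots,x,1$ to $p_0,\dots,p_{r-1}$ is unitriangular, so
$H(r,e)$ is the determinant of the numbers $\cL(x^{-e}Wp_ip_j)$.

Let $i\leqq j$. The zeros of $Wp_j$ cancel the poles of $\cK$ at $\sigma q^k$ for
$0\leqq k<k_j$, so the contour may be moved to $|x|=|q|^{k_j-1/2}$. On this
circle $\cK$ and $1/(qx;q)_N$ are bounded independently of $t$ and $j$, and each
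factor $1\pm q^{-k}x$ with $k\leqq k_j$ has modulus at most $1+|\alpha|$. With
$b=r-1-e/2$, this gives
\[
 |\cL(x^{-e}Wp_ip_j)|\leqq|q|^{k_j(2b-i-j)+O(t)}
 \leqq|q|^{k_i(b-i)+k_j(b-j)+O(t)}.
\]
The second inequality holds because either $k_i=k_j=\kappa$, or
$i<s(\kappa-Z)<b$. Expanding the determinant, we get
\[
 |H(r,e)|\leqq|q|^{2\sum_ik_i(b-i)+O(t^2)}.
\]
Finally $\sum_ik_i(b-i)=\Theta t^3+O(t^2)$, where $\Theta$ is, in the two cases,
\begin{gather*}
 \int_0^{52}\min\left(2+\frac y5,5\right)\left(\frac{67}2-y\right)dy=\frac{5235}4,\\
 \int_0^{52}\min\left(\frac y3,6\right)(36-y)\,dy=1500.
\end{gather*}
This proves the lemma.\qed
\end{pf}

From now on $r$ is as in Lemma~\ref{nonzero}, and $H=H(r,E)$. By
\eqref{moments}, \eqref{nodes}, and partial fractions, $H\in K$. The rationality
of $S$ forces the conjugate of $H$ to be small as well.

\begin{lem}\label{norm}
We have $0<|H\bar H|\leqq|q|^{Tt^3+O(t^2)}$, where $T=47355$ in case
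\textup{(A)} and $T=47600$ in case \textup{(B)}.
\end{lem}

\begin{pf}
For $f\in K(x)$, put $f^*(x)=x^{-1}\bar f(1/x)$, where the bar acts on the
coefficients. The equation $\bar u_k=u_k$ says that $g^*(q^k)=g(q^k)$. Hence
$g^*=g$, and \eqref{gdef} gives $\bar\gamma(m)=-\sigma\gamma(-m-1)$.

We claim that
\begin{equation}\label{conj}
 \overline{\cL(f)}=-\cL(f^*)
\end{equation}
on the $K$-span of the functions $x^m$ and $1/(1-q^jx)$, $j\geqq1$. For $f=x^m$
this follows from \eqref{moments} and the identity just found. For
$f=1/(1-q^jx)$ we have $f^*=-q^jf$, while $\bar\lambda_j=q^j\lambda_j$ by
\eqref{nodes}, because $S$ is rational. This proves \eqref{conj}.

Now
\[
 (x^mW)^*=\pm q^\omega x^{N-5Z-1-m}W,\qquad
 \omega=\frac{5Z(Z-1)}2+\frac{N(N+1)}2,
\]
with a sign independent of $m$. Reversing the order of the rows and of the
columns, we obtain $\bar H=\pm q^{r\omega}H(r,e)$, where
\[
 e=2r-1+5Z-N-E=E+O(1)
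\]
by \eqref{balance}. Lemma~\ref{size} now gives the result, with
$T=52\cdot810+5235$ in case (A) and $T=52\cdot800+6000$ in case (B).\qed
\end{pf}

\section{The Determinant at Roots of Unity}\label{roots}
\subsection{Reduction to local estimates}
We now regard $z$ as a variable, with $q=-z^2$, and keep $\gamma$, $g$, and the
integer $S$ fixed. Equations \eqref{moments} and \eqref{nodes}, with
$u_k=z^kg(q^k)$, are taken as the definition of a $\C(z)$-linear functional
$\cL$. Then $H$ becomes a rational function $H(z)$, whose value at $1/\alpha$ is
the number studied above. Let $\Phi_d$ be the $d$th cyclotomic polynomial and
$\varphi(d)$ its degree.

\begin{lem}\label{liouville}
Let $e_d$, $d\geqq1$, be integers, possibly negative, with
$\sum_d|e_d|=o(t^3)$. Suppose that, for each $d$, the function
$\Phi_d(-z^2)^{e_d}H(z)$ is regular at the zeros of $\Phi_d(-z^2)$. Then
\[
 \sum_d\varphi(d)e_d\geqq Tt^3+o(t^3).
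\]
\end{lem}

\begin{pf}
Adjoin the inverses of all the $\Phi_d(q)$ to $\Z_K[z,z^{-1}]$. In the resulting
ring, $1\pm q^k$ is a unit for $k\neq0$. So is $1-zq^m$, which divides
$1+q^{2m+1}$. Since $(1-\sigma x)^sg(x)\in\Z_K[x]$, partial fractions show that
$H(z)$ lies in this ring.

The function $F(z)=H(z)\prod_d\Phi_d(q)^{e_d}$ is therefore the quotient of an
element of $\Z_K[z,z^{-1}]$ by a monic polynomial over $\Z$. By hypothesis it has
no pole in $\C\setminus\{0\}$, so it lies in $\Z_K[z,z^{-1}]$. Thus $F(1/\alpha)$
is a nonzero algebraic integer, and its norm has modulus at least~$1$.

At $z=1/\alpha$ we have $\log|\Phi_d(q)|=O(1)$ uniformly in $d$, because
$\Phi_d(q)$ is, up to sign, a product of factors $(1-q^k)^{\pm1}$ with distinct
$k$. So the norm of $\Phi_d(q)$ has modulus $|q|^{-\varphi(d)+O(1)}$. Now apply
Lemma~\ref{norm}.\qed
\end{pf}

Fix $d$ and a zero $\xi$ of $\Phi_d(-z^2)$. This zero is simple, and
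$\zeta=-\xi^2$ is a primitive $d$th root of unity. Let $\cO$ be the ring of germs
of holomorphic functions at $z=\xi$, and let $v$ denote the order of vanishing
there. We need integers $e_d$ with $v(H)\geqq-e_d$.

For $k\neq0$, the order $v(1-q^k)$ is $1$ if $d\mid k$ and $0$ otherwise. Hence,
by \eqref{nodes},
\begin{equation}\label{vlambda}
 v(\lambda_j)\geqq-s,\qquad
 v(\lambda_j)\geqq0\ \text{ if }
 \begin{cases}
  j\leqq d&\text{in case (A)},\\
  d\text{ is odd or }j\leqq d/2&\text{in case (B)}.
 \end{cases}
\end{equation}
The moment $\cL(x^m)$ has at most a simple pole at $\xi$, and only if
$\xi\zeta^m=1$. Such $m$ form at most one residue class modulo $d$. Squaring
gives $\zeta^{2m+1}=-1$, so that
\begin{equation}\label{res}
 d\equiv2\pmod 4,\qquad m+\tfrac12\equiv\pm\tfrac d4\pmod d .
\end{equation}
We call $d$ \emph{resonant} if $d\equiv2\pmod4$.

For a residue class $c$ modulo $d$, let $J_c$ be the set of $j$ with
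$1\leqq j\leqq N$ and $j\equiv-c$, and let $\mu_c=|J_c|$. Let $y_c$ be the number
of $k\equiv c$ with $0\leqq k<Z$. Write $\ord_c$ for the order of vanishing of a
function of the two variables $(z,x)$ at $(\xi,\zeta^c)$, extended to quotients as
a valuation. Then
\[
 w_c:=\ord_cW=5y_c-\mu_c .
\]
Every $f\in(qx;q)_N^{-1}\cO[x,x^{-1}]$ has an expansion
\begin{equation}\label{pf}
 f=f_0+\sum_{j=1}^N\frac{a_j}{1-q^jx},\qquad f_0\in\cO[x,x^{-1}],
\end{equation}
because the extreme coefficients of $(qx;q)_N$ are units of $\cO$. We have
\begin{equation}\label{va}
 v(a_j)\geqq\ord_cf+1\quad(j\in J_c),\qquad \sum_{j\in J_c}a_j\in\cO .
\end{equation}
The first assertion follows on setting $x=q^{-j}$ in $(1-q^jx)f$. For the second,
the polynomials $\prod_{j\in J_c}(1-q^jx)$ belonging to different classes have
unit resultants. So $\sum_{j\in J_c}a_j/(1-q^jx)$ has its numerator in $\cO[x]$,
and we may set $x=0$.

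We shall also use the following form of Laplace's expansion. The determinant of a
sum of $r\times r$ matrices is a signed sum of products of minors, one from each
summand, whose sizes add up to $r$.

\subsection{Roots of unity of small order}
This subsection concerns case (A). The point is that $H$ has zeros of high order,
rather than poles, when $d$ is small.

\begin{lem}\label{order}
In case \textup{(A)}, let $f$ be as in \eqref{pf}, and let $h$ be an integer with
$\ord_cf\geqq h$ for every $c$. Then $v(\cL(f))\geqq h-4$.
\end{lem}

\begin{pf}
By \eqref{vlambda} and \eqref{va}, $v(a_j\lambda_j)\geqq h-4$ for every $j$. Also
$v(\cL(f_0))\geqq-1$, which suffices when $h\leqq3$.

Let $h\geqq4$. By \eqref{va}, $\ord_cf_0\geqq h$ for every $c$. Expanding $f_0$ in
powers of $z-\xi$, we see that it is an $\cO$-linear combination of the functions
\[
 (z-\xi)^{h-i}x^m(x^d-1)^i\qquad(0\leqq i\leqq h,\ m\in\Z).
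\]
It remains to prove that $v\bigl(\cL(x^m(x^d-1)^i)\bigr)\geqq i-4$.

Put $\eta=\log(z/\xi)$, so that $v(\eta)=1$. By \eqref{moments},
$\cL(x^m(x^d-1)^i)$ is the $i$th forward difference, with respect to $l$ at
$l=0$, of
\[
 \frac{\gamma(m+dl)}{1-\xi\zeta^m\exp(\eta y)},\qquad y=2(m+dl)+1 .
\]
The reciprocal of the denominator is a power series in $\eta y$, plus the term
$-1/(\eta y)$ if $\xi\zeta^m=1$. Since $\gamma(-\frac12)=0$, the quotient
$\gamma(m+dl)/y$ is a polynomial in $l$ of degree at most $3$. So for every
$k\geqq-1$ the coefficient of $\eta^k$ is a polynomial in $l$ of degree at most
$k+4$. The $i$th difference annihilates it when $k<i-4$.\qed
\end{pf}

\begin{prop}\label{small}
In case \textup{(A)},
\[
 -v(H)\leqq5r+\frac{9d}4-\frac{r(r+5Z-N)}d .
\]
\end{prop}

\begin{pf}
By the Chinese remainder theorem there are $\varepsilon_c\in\C[x]$ with
$\sum_c\varepsilon_c=1$ such that $\varepsilon_c$ vanishes to order at least
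$2r+5Z+N$ at every $d$th root of unity other than $\zeta^c$. The matrix defining
$H$ is the sum over $c$ of the matrices of the forms
$\cL(\varepsilon_cx^{-E}WFG)$ on polynomials of degree less than $r$.

In the basis $(x-\zeta^c)^i$, $0\leqq i<r$, the $(i,j)$ entry of the $c$th form
has order at least $i+j+w_c-4$, by Lemma~\ref{order}. So each of its $l\times l$
minors has order at least $l(l+w_c-5)$. By the Cauchy--Binet formula the same
bound holds in the monomial basis. Therefore
\[
 v(H)\geqq\min_{\sum l_c=r}\ \sum_c
 \left(\left(l_c+\frac{w_c-5}2\right)^2-\frac{(w_c-5)^2}4\right).
\]
The mean of the $w_c$ is $w=(5Z-N)/d$, and Cauchy's inequality gives
\[
 v(H)\geqq\frac{r^2}d+r(w-5)-\frac14\sum_c(w_c-w)^2 .
\]
Each of $y_c$ and $\mu_c$ varies by at most $1$ with $c$. Thus the $w_c$ lie in an
interval of length $6$, and the last sum is at most $9d$.\qed
\end{pf}

\subsection{The remaining roots of unity}
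Apply \eqref{pf} to each $f=x^{a+b-E}W$, $0\leqq a,b<r$. The matrix defining $H$
becomes $M+\sum_cM_c$, where $M$ has the entries $\cL(f_0)$ and $M_c$ has the
entries $\sum_{j\in J_c}a_j\lambda_j$. Put
\[
 \rho_d=\left(E-\frac d4\right)_++\left(E-\frac{3d}4\right)_++1
\]
if $d$ is resonant and $d\leqq4E$, and put $\rho_d=0$ otherwise.

\begin{lem}\label{minors}
\textup{(i)} The entries of $M$ have at most simple poles at $\xi$, and these
occur in at most $\rho_d$ rows.

\textup{(ii)} Every $l\times l$ minor of $M_c$ has the form
$\sum_J\theta_J\prod_{j\in J}\lambda_j$, where $J$ runs over the $l$-element
subsets of $J_c$. The $\theta_J$ do not depend on the $\lambda_j$, and
$v(\theta_J)\geqq l(l+w_c)$.
\end{lem}

\begin{pf}
(i) We may assume that some moment has a pole. Let $m_+\geqq0$ and $m_-<0$ be the
solutions of $\xi\zeta^m=1$ nearest to the origin. By \eqref{res}, the numbers
$m_++\frac12$ and $-m_--\frac12$ are $d/4$ and $3d/4$ in some order.

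The Laurent polynomial $f_0$ can contain a power $x^m$ with $m\geqq m_+$ only if
$a+b-E+5Z-N\geqq m_+$. By \eqref{balance}, this confines $a$ to at most
$(E-1-m_+)_+$ values. It can contain a power with $m\leqq m_-$ only if
$a+b-E\leqq m_-$, which confines $a$ to at most $(E+1+m_-)_+$ values. The total is
at most $\rho_d$.

(ii) We have $a_j=c_jq^{-j(a+b)}$, where $c_j$ is the coefficient belonging to
$f=x^{-E}W$, and $v(c_j)\geqq w_c+1$. By the Cauchy--Binet formula, $\theta_J$ is
$\prod_{j\in J}c_j$ times two alternating polynomials in the $q^{-j}$, $j\in J$.
Each of these is divisible by the Vandermonde determinant, which has order
$l(l-1)/2$.\qed
\end{pf}

\begin{prop}\label{largeA}
In case \textup{(A)}, let $d>10t$. Let $A_i$ be the number of $k$ with
$0\leqq k<Z$ and $id\leqq N+k$, and put
\[
 D_d=6(N-d)_+-5A_2-5A_3 .
\]
Then $-v(H)\leqq D_d+\rho_d$. If $d\leqq N$, then also
$-v(H)\leqq D_d+12t+d+A_3$.
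\end{prop}

\begin{pf}
For each nonempty $J_c$, the least element $j_c$ is at most $d$, so
$\lambda_{j_c}\in\cO$. Replace $\lambda_j$ by $\lambda_j-\lambda_{j_c}$ in $M_c$,
and add the difference to $M$. By \eqref{va} this difference has entries in
$\cO$, so part (i) of Lemma~\ref{minors} still holds. By part (ii), an
$l\times l$ minor of the new $M_c$ vanishes unless $l\leqq(\mu_c-1)_+$, and it has
a pole of order at most $l(5-w_c-l)$.

Since $d>10t$, we have $\mu_c\leqq4$ and $y_c\leqq1$. The maxima over
$0\leqq l\leqq(\mu_c-1)_+$ are as follows.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & & $\mu_c\leqq1$ & $\mu_c=2$ & $\mu_c=3$ & $\mu_c=4$\\
\hline
$\max\, l(5-w_c-l)$ & $y_c=0$ & 0 & 6 & 12 & 18\\
                    & $y_c=1$ & 0 & 1 & 2  & 4\\
\hline
$\max\, l(4-w_c-l)$ & $y_c=0$ & 0 & 5 & 10 & 15\\
                    & $y_c=1$ & 0 & 0 & 1  & 2\\
\hline
\end{tabular}
\end{center}

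Now $\sum_c(\mu_c-1)_+=(N-d)_+$, and $A_i$ counts the classes with $y_c=1$ and
$\mu_c\geqq i$. So the first maxima add up to at most $D_d$. Every minor of $M$
has a pole of order at most $\rho_d$, and the first bound follows.

The minor of $M$ in Laplace's expansion also has a pole of order at most its size,
which is $r-\sum_cl_c$. Using the second maxima, we get
\[
 -v(H)\leqq r+5(N-d)_+-5A_2-4A_3 .
\]
Since $r-N\leqq12t$, this gives the second bound.\qed
\end{pf}

\begin{prop}\label{largeB}
In case \textup{(B)}, $-v(H)$ is at most the sum of the following terms:
$N^2/(4d)+d/16$ if $d<N$; $3(N-d/2)_+$ if $d$ is even; and $\rho_d$.
\end{prop}

\begin{pf}
Here $w_c=-\mu_c$, so $\theta_J$ in Lemma~\ref{minors} has a pole of order at most
$l(\mu_c-l)$. This is $0$ if $d\geqq N$. In general it is at most $\mu_c^2/4$, and
$\sum_c\mu_c^2\leqq N^2/d+d/4$. Each $\lambda_j$ occurs at most once in a term of
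Laplace's expansion. By \eqref{vlambda}, their product is regular if $d$ is odd,
and has a pole of order at most $3(N-d/2)_+$ if $d$ is even. The matrix $M$
contributes at most $\rho_d$.\qed
\end{pf}

\section{A list of irrational series}\label{list}
\subsection{Completion of the proofs}
We use the classical estimates
\[
 \sum_{d\leqq X}\varphi(d)\sim\frac{3X^2}{\pi^2},\qquad
 \sum_{\substack{d\leqq X\\ d\ \mathrm{even}}}\varphi(d)\sim\frac{X^2}{\pi^2},\qquad
 \sum_{\substack{d\leqq X\\ d\equiv2\ (4)}}\varphi(d)\sim\frac{X^2}{2\pi^2}.
\]
Suppose that $uF(u)$ is bounded, piecewise smooth, and compactly supported in
$[0,\infty)$. Partial summation gives
\begin{equation}\label{sumint}
 \sum_d\varphi(d)\,tF(d/t)=\frac{6t^3}{\pi^2}\int_0^\infty uF(u)\,du+o(t^3).
\end{equation}
For the sum over even $d$ the factor $6$ is replaced by $2$, and for the sum over
resonant $d$ it is replaced by $1$.

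\begin{pf*}{Proof of Theorem~\ref{main}.}
In case (A), let $e_d$ be the integer part of the following bound.
\begin{itemize}
 \item For $d\leqq10t$, use Proposition~\ref{small}. The bound is
   \[260t+\frac{9d}4-\frac{1144t^2}d+O(t/d).\]
 \item For resonant $d$ with $10t<d\leqq31t$, use $D_d+12t+d+A_3$.
 \item For all other $d$, use $D_d+\rho_d$.
\end{itemize}
Then $e_d=0$ for $d>148t$, and $\sum_d|e_d|=O(t^2\log t)$.

We evaluate the integrals in \eqref{sumint}, with $u=d/t$. The range $u\leqq10$
and the term $6(N-d)_+$ give
\[
 \int_0^{10}\left(260u+\frac{9u^2}4-1144\right)du=2310,\qquad
 \int_{10}^{40}6u(40-u)\,du=54000 .
\]
The term $A_i$ gives
\[
 I_i=\frac12\int_0^2\left(\frac{(40+y)^2}{i^2}-100\right)dy,\qquad
 I_2=\frac{961}3,\quad I_3=\frac{2344}{27}.
\]
The remaining terms for resonant $d$ give
\begin{gather*}
 \int_{10}^{31}u(12+u)\,du=14763,\\
 \int_{31}^{148}u\left(37-\frac u4\right)du
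 +\int_{31}^{148/3}u\left(37-\frac{3u}4\right)du=\frac{3360320}{27}.
\end{gather*}
Therefore $t^{-3}\sum_d\varphi(d)e_d$ tends to
\[
 \frac1{\pi^2}\left(6\,(56310-5I_2-5I_3)+14763+I_3+\frac{3360320}{27}\right)
 =\frac{1394855}{3\pi^2}.
\]
Since $\pi^2>9.86$, the limit is less than $47156$. As $T=47355$, this contradicts
Lemma~\ref{liouville}.

In case (B), let $e_d$ be the integer part of the bound in
Proposition~\ref{largeB}. Again $\sum_d|e_d|=O(t^2\log t)$. The three integrals
are
\begin{gather*}
 \int_0^{40}\left(400+\frac{u^2}{16}\right)du=\frac{52000}3,\qquad
 \int_0^{80}3u\left(40-\frac u2\right)du=128000,\\
 \int_0^\infty u\left(\left(32-\frac u4\right)_++\left(32-\frac{3u}4\right)_+\right)du
 =\frac{80\cdot32^3}{27}<97091 .
\end{gather*}
So the limit of $t^{-3}\sum_d\varphi(d)e_d$ is less than
\[
 \frac{104000+256000+97091}{\pi^2}<46359 .
\]
As $T=47600$, this also contradicts Lemma~\ref{liouville}.\qed
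\end{pf*}

\begin{pf*}{Proof of Theorems~\ref{five} and~\ref{three}.}
Let $z$ and $q$ again be as in \eqref{zq}. Then $1-q^k=z^k\delta U_k$,
$1+q^k=z^kV_k$, and $q^k=(-1)^kz^{2k}$. With $y=2m+1$, we obtain the following
table.

\begin{center}
\begin{tabular}{|r|c|c|c|}
\hline
$\sigma$ & $\gamma(m)$ & $g(x)$ & $z^kg(q^k)$\\
\hline
$1$ & $y$ & $(1+x)/(1-x)^2$ & $\delta^{-2}\,V_k/U_k^2$\\
$1$ & $y^2$ & $8x/(1-x)^3+1/(1-x)$
    & $\delta^{-3}\left(8(-1)^k/U_k^3+\Delta/U_k\right)$\\
$1$ & $y^3-y$ & $24x(1+x)/(1-x)^4$ & $24\delta^{-4}\,(-1)^kV_k/U_k^4$\\
$1$ & $y^4-10y^2$ & $384x^2/(1-x)^5-9/(1-x)$
    & $3\delta^{-5}\left(128/U_k^5-3\Delta^2/U_k\right)$\\
\hline
$-1$ & $1$ & $1/(1+x)$ & $1/V_k$\\
$-1$ & $y$ & $(1-x)/(1+x)^2$ & $\delta\,U_k/V_k^2$\\
$-1$ & $1-y^2$ & $8x/(1+x)^3$ & $8(-1)^k/V_k^3$\\
\hline
\end{tabular}
\end{center}

Within each half of the table the polynomials $\gamma$ have distinct degrees, and
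those in the upper half vanish at $m=-\frac12$. So a nontrivial rational linear
combination of the four series in Theorem~\ref{five} is a sum $S$ as in case (A).
A nontrivial rational linear combination of the three series in
Theorem~\ref{three} is a sum $S$ as in case (B). By Theorem~\ref{main}, neither is
rational.\qed
\end{pf*}

\subsection{Examples}
Each of the following numbers is irrational. The theorem used and the value of $P$
appear in brackets. The Pell numbers $1,2,5,12,\dots$ are denoted by $P_k$, and
their companions $2,6,14,34,\dots$ by $Q_k$.

\begin{equation}
 \sum_{k\geqq1}\frac1{L_k^3}=1+\frac1{27}+\frac1{64}+\frac1{343}+\cdots
\end{equation}
[Theorem~\ref{three}, $P=-1$.]

\begin{equation}
 \sum_{k\geqq1}\frac1{L_{mk}^3},\qquad \sum_{k\geqq1}\frac{(-1)^k}{L_{mk}^3}
 \qquad(m\geqq1\text{ odd})
\end{equation}
[Theorem~\ref{three}, $P=-L_m$ and $P=L_m$.]

\begin{equation}
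 \sum_{k\geqq1}\frac1{Q_k^3}
\end{equation}
[Theorem~\ref{three}, $P=-2$.]

\begin{equation}
 \sum_{k\geqq1}\left(\frac{128}{F_k^5}-\frac{75}{F_k}\right),\qquad
 \sum_{k\geqq1}(-1)^k\left(\frac{128}{F_k^5}-\frac{75}{F_k}\right)
\end{equation}
[Theorem~\ref{five}, $P=1$ and $P=-1$.]

\begin{equation}
 \sum_{k\geqq1}\left(\frac{16}{F_k^5}+\frac{15(-1)^k}{F_k^3}\right)
\end{equation}
[Theorem~\ref{five}, $P=1$.]

\begin{equation}
 \sum_{k\geqq1}\left(\frac2{P_k^5}-\frac3{P_k}\right)
\end{equation}
[Theorem~\ref{five}, $P=2$.]

\section{Conclusion}\label{conclusion}
The irrationality of $\sum F_k^{-5}$ itself remains open. For that series $\gamma$
is a multiple of $(y^2-1)(y^2-9)$, with $y=2m+1$, and so
$\gamma(-\frac12)\neq0$. The hypothesis $\gamma(-\frac12)=0$ entered only in
Lemma~\ref{order}, and only for $d\equiv2\pmod4$. Without it, the term
$-1/(\eta y)$ survives every finite difference, and the zeros supplied by
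Proposition~\ref{small} are lost for these $d$. My estimates for the two sides of
Lemma~\ref{liouville} then miss a contradiction by less than one percent, but no
choice of parameters that I tried closes the gap. A further saving of that size,
at any family of roots of unity, would settle the question.

\end{document}
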